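\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem*{summary}{Main results (informal summary)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Cub}{C_{\mathrm{ub}}}
\newcommand{\utf}{u_{\mathrm{tf}}}
\newcommand{\re}{\mathrm e}
\newcommand{\ri}{\mathrm i}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{[\![#1]\!]}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\supp}{supp}
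\DeclareMathOperator{\Lip}{Lip}

\title[Planar fronts at the sideband threshold]{Stability of planar fronts under nonlocalized perturbations at the threshold of sideband instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Rijk and van Winden showed that bistable planar fronts in reaction-diffusion systems on $\R^d$ are stable against bounded perturbations, provided the transverse dispersion relation touches zero quadratically. We remove this nondegeneracy condition for moving fronts in the plane. If the tangency has any order $2m$, the front is Lyapunov stable, and nearby solutions converge to a modulated front at the optimal rate $t^{-m/(2m-1)}$. For $m=1$ the result holds in all dimensions and removes a logarithm from the known rate. For $m\ge2$ the nonlinearity is supercritical, the decay is faster than linear theory predicts, and the interface follows an inviscid Hamilton--Jacobi equation. We also prove stability of standing fronts with $m=2$ in all dimensions. The restrictions to the plane and to nonzero speed cannot be dropped: every moving front with $m\ge4$ is nonlinearly unstable when $d\ge3$, and so is a generic standing front with $m\ge3$ when $d\ge2$.
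\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and write points of $\R^d$ as $(y,z)\in\R^{d-1}\times\R$. This paper concerns the system
\begin{equation}\label{eq:rd}
\partial_tu=D\Delta u+f(u),\qquad u(0)=u_0\in\Cub(\R^d;\R^n),
\end{equation}
with $f$ smooth and $D$ symmetric and positive definite, near a planar front $\utf(t,y,z)=\phi(z-ct)$. Here $\Cub$ stands for bounded, uniformly continuous functions. A corrugation of the front with small transverse wave number $k$ has a linear growth rate $\lambda(k)$. If all nonzero wave numbers are damped, then
\begin{equation}\label{eq:order}
\lambda(k)=-\alpha k^{2m}+O(k^{2m+2}),\qquad\alpha>0,
\end{equation}
for an integer $m\ge1$, which we call the \emph{order} of the front. Fronts of order $m\ge2$ lie on the threshold of the transverse sideband instability. We ask whether damping of all nonzero wave numbers implies nonlinear stability, whatever the order.

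\begin{summary}
Let the front be spectrally stable in one dimension, and let all nonzero transverse wave numbers be damped.
\begin{itemize}
\item If $d=2$ and $c\neq0$, the front is Lyapunov stable in $\Cub$, and nearby solutions approach a modulated front at the optimal rate $t^{-m/(2m-1)}$.
\item If $m=1$, or if $m=2$ and $c=0$, the same holds in every dimension, with optimal rate $t^{-1/m}$.
\item The front is unstable if $d\ge3$, $c\ne0$ and $m\ge4$. It is also unstable if $c=0$, $m\ge3$ and an explicit coefficient does not vanish.
\end{itemize}
\end{summary}

\subsection{Existing results}

For scalar equations, the comparison principle gives a detailed picture of fronts under nonlocalized perturbations \cite{MN,MNT,RR}. For systems with $D=I$, Kapitula \cite{Ka} proved stability against localized perturbations. In both settings $m=1$ automatically.

The closest work, and to our knowledge the strongest for systems and bounded perturbations, is that of de Rijk and van Winden \cite{dRvW}. Their main theorem treats fronts of order $m=1$. If $E_0=\|u_0-\phi\|_\infty$ is small, it provides a modulation $\sigma=O(E_0)$ with diffusively decaying derivatives such that
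\begin{equation}\label{eq:old}
|u(t,y,z)-\phi(z-ct-\sigma(t,y))|\le CE_0\frac{\log(2+t)}{1+t}.
\end{equation}
The proof uses the Cole--Hopf transform, which has no counterpart for $m\ge2$.

Stability in the presence of a quartic tangency has been studied for periodic patterns at the Eckhaus and zigzag boundaries \cite{GSWZ,Zig}, where localization of the data supplies decay. We are not aware of an earlier nonlinear stability theorem for reaction-diffusion fronts of order $m\ge2$.

\subsection{Method of proof}

For $c\ne0$ the interface formally obeys
\begin{equation}\label{eq:model}
\partial_t\sigma=-\alpha(-\Delta)^m\sigma+\tfrac12c|\nabla\sigma|^2.
\end{equation}
For bounded data the relative size of the nonlinearity at time $t$ is $E_0t^{1-1/m}$. If $m\ge2$, it eventually dominates and the interface develops corners. There is no maximum principle to control the slope. Tadmor's convergence theorem for the hyperviscous Burgers equation \cite{Ta}, for instance, takes a uniform bound as an assumption.

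We first reduce \eqref{eq:rd} to \eqref{eq:model} with a remainder that is small in the supremum norm. From \cite{dRvW} we take the inverse modulation, which goes back to \cite{DSSS}, and the recovery of derivatives by interpolation. We split the semigroup by a frequency cutoff, as is done for periodic waves in \cite{JNRZ}. The remaining part decays exponentially, which is why no logarithm occurs.

The central step is a differential inequality, in one transverse dimension, for $\int\re^{\beta\theta}\theta_y^2\rd y$, where $\theta$ is the difference of $\sigma$ and a focusing parabola. It quantifies the principle that one entropy selects the viscosity solution \cite{Pa,DOW}, and it tolerates a bounded forcing. It shows that $\sigma$ follows the Hopf--Lax formula on all scales above the width of a corner. An iteration over scales, in the spirit of \cite{AL}, carries the inviscid slope bound down towards that width. A second use of the inequality makes the bound pointwise. Comparison with the inviscid equation on large scales was used for the Kuramoto--Sivashinsky equation by Giacomelli and Otto \cite{GO}. For that equation, the recent preprint \cite{KS} makes a comparison with the Hopf--Lax formula under an a priori slope bound.

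If $m=1$, or $m=2$ and $c=0$, the nonlinearity is critical. There we use a Carleson estimate of the type in \cite{KT,KL}. Instability is proved by constructing slightly corrugated fronts that travel at a different speed. For $d\ge3$ they come from the classical resonance of three wave vectors on a hexagonal lattice.

\subsection{Assumptions}\label{sec:ass}

On $X=\Cub(\R)$ consider the operators
\[
L_k=D(\partial_z^2-k^2)+c\partial_z+f'(\phi).
\]
The following hypotheses are in force throughout. The first two are those of \cite{dRvW}.

\begin{hypothesis}[Front]\label{h1}
The function $\phi(z-ct)$ solves the equation in \eqref{eq:rd}. The profile $\phi$ is smooth and has limits at $\pm\infty$.
\end{hypothesis}
\begin{hypothesis}[Stability in one dimension]\label{h2}
The spectrum of $L_0$ consists of an algebraically simple eigenvalue $0$, with eigenfunction $\phi'$, and a subset of $\{\Real\lambda\le-\theta_1\}$ for some $\theta_1>0$.
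\end{hypothesis}
\begin{hypothesis}[Transverse damping]\label{h3}
For each real $k\neq0$, the spectrum of $L_k$ lies in $\{\Real\lambda<0\}$.
\end{hypothesis}

Hypotheses \ref{h1} and \ref{h2} have the following standard consequences; see \cite[\S2.1]{dRvW}. For complex $|k|\le k_0$, with $k_0$ small, $L_k$ has a simple eigenvalue $\lambda(k)$ near $0$, and its remaining spectrum stays uniformly to the left of the imaginary axis. The spectral projection is $P(k)=\Phi(k)\langle e^*(k),\cdot\rangle$, where the bracket is the integral pairing in $z$. The eigenfunction $\Phi(k)$ and the adjoint eigenfunction $e^*(k)$ decay exponentially with all derivatives. These objects are analytic in $k^2$ and real for real $k$. By the eigenvalue equations, $\Phi$ is analytic with values in every $\Cub^j$, and $e^*$ with values in $W^{2,1}$. We write
\[
\Phi(k)=\phi'+k^2\Phi_1(k),\qquad\psi_1=\Phi_1(0),\qquad e^*=e^*(0),\qquad d_\perp=\langle e^*,D\phi'\rangle.
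\]
Then $\lambda(k)=-d_\perp k^2+O(k^4)$ and $L_0\psi_1=D\phi'-d_\perp\phi'$. Hypothesis \ref{h3} and analyticity give \eqref{eq:order}. The transverse hypothesis of \cite{dRvW} is Hypothesis \ref{h3} together with $d_\perp>0$, that is, with $m=1$. Fronts of every higher order exist; see Appendix \ref{app}.

\subsection{Main results}

We prove stability in three cases:
\begin{enumerate}[label=(S\arabic*)]
\item $m=1$, with $c\in\R$ and $d\ge2$ arbitrary;
\item $m=2$ and $c=0$, with $d\ge2$ arbitrary;
\item $d=2$ and $c\neq0$, with $m\ge2$ arbitrary.
\end{enumerate}

\begin{theorem}[Stability and convergence to a modulated front]\label{thm:main}
In each of the cases \textup{(S1)--(S3)} there are $C,\eps>0$ with the following property. If $u_0\in\Cub(\R^d)$ and $E_0=\|u_0-\phi\|_\infty\le\eps$, then \eqref{eq:rd} has a unique global solution $u\in C([0,\infty),\Cub(\R^d))$, which is smooth for $t>0$. There is a smooth $\sigma\colon[0,\infty)\times\R^{d-1}\to\R$ such that $\sigma$ and $\mathring v=u-\phi(z-ct-\sigma)$ satisfy, for all $t\ge0$,
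\begin{gather*}
\|u(t)-\utf(t)\|_\infty+\|\sigma(t)\|_\infty\le CE_0,\\
\|\nabla\sigma(t)\|_\infty\le\frac{CE_0}{(1+t)^{1/(2m)}},\qquad
\|\mathring v(t)\|_\infty+\|\nabla^2\sigma(t)\|_\infty\le\frac{CE_0}{(1+t)^{1/m}}.
\end{gather*}
In case \textup{(S3)} one also has
\[
\|\sigma_y(t)\|_\infty\le C\Big(\frac{E_0}{1+t}\Big)^{\frac12},\qquad
\|\mathring v(t)\|_\infty+\|\sigma_{yy}(t)\|_\infty\le C\Big(\frac{E_0}{1+t}\Big)^{\frac m{2m-1}}.
\]
\end{theorem}

Case (S1) is \eqref{eq:old} without the logarithm. Cases (S1) and (S3) together cover all moving fronts in the plane that satisfy our hypotheses. At a generic threshold, where $m=2$, a moving front relaxes like $t^{-2/3}$ and a standing front like $t^{-1/2}$.

Let $\cH(t)$ be the semigroup of viscosity solutions of $\partial_t\sigma=\frac12c\sigma_y^2$.

\begin{theorem}[Inviscid front dynamics]\label{thm:HJ}
In case \textup{(S3)} there are $C,\gamma_0>0$ such that, for $0<E_0\le\eps$,
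\[
\|\sigma(t)-\cH(t-s)\sigma(s)\|_\infty\le CE_0\big(E_0s^{1-1/m}\big)^{-\gamma_0},\qquad t\ge s>0.
\]
\end{theorem}

No other choice of modulation improves the rate for $\mathring v$.

\begin{theorem}[Optimality]\label{thm:opt}
Let $p_*=1/m$ in cases \textup{(S1)} and \textup{(S2)}, and $p_*=m/(2m-1)$ in case \textup{(S3)}. For all small $\delta>0$, the solution with $u_0=\phi(z-\delta\tanh y_1)$ satisfies
\[
\limsup_{t\to\infty}\;t^{p_*}\sup_y\inf_{a\in\R}\|u(t,y,\cdot)-\phi(\cdot-a)\|_\infty>0.
\]
\end{theorem}

Finally, neither $d=2$ nor $c\ne0$ can be omitted from (S3). Put
\[
\nu=\big\langle e^*,\tfrac12f''(\phi)[\psi_1,\psi_1]+D\psi_1'\big\rangle,
\]
and consider the following cases, both of which occur by Appendix \ref{app}:
\begin{enumerate}[label=(U\arabic*)]
\item $d\ge3$, $c\neq0$ and $m\ge4$;
\item $d\ge2$, $c=0$, $m\ge3$ and $\nu\ne0$.
\end{enumerate}

\begin{theorem}[Nonlinear instability]\label{thm:inst}
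In cases \textup{(U1)} and \textup{(U2)} there is $\delta_0>0$ such that, for every $\eps>0$, some global solution of \eqref{eq:rd} has $\|u_0-\phi\|_\infty\le\eps$ and $\sup_{t\ge0}\|u(t)-\utf(t)\|_\infty\ge\delta_0$.
\end{theorem}

The cases that we do not decide are listed in Section \ref{sec:out}.

\subsection{Notation}

From now on $\|\cdot\|$ is the spatial supremum norm or the induced operator norm, and $\nabla$ acts in $y$. We put $N=d-1$ and $\varpi(y)=(1+|y|^2)^{-(N+2)/2}$. Constants in $\lesssim$ and $O(\cdot)$ depend only on the system and the front, unless stated otherwise.

\section{Linear theory: splitting of the semigroup}

Let $L=D\Delta+c\partial_z+f'(\phi)$ act on $\Cub(\R^d)$. It is the Fourier multiplier in $y$ with symbol $L_{|\xi|}$. Shrink $k_0$ so that $\lambda(k)\le-\frac\alpha2k^{2m}$ on $[0,k_0]$. Fix radial cutoffs $\varrho,\tilde\varrho\in C_c^\infty(\{|\xi|<k_0\})$ with $\varrho=1$ near $0$ and $\tilde\varrho=1$ near $\supp\varrho$. With $k=|\xi|$, define multipliers through their symbols:
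\[
\Pi\colon\varrho\,\langle e^*(k),\cdot\rangle,\qquad\Lambda\colon\tilde\varrho\,\lambda(k),\qquad G(t)\colon\tilde\varrho\,\re^{t\lambda(k)},\qquad\Theta\colon\tilde\varrho\,\Phi_1(k).
\]
They have Schwartz kernels. For functions $h(y)$, set $\Xi h=h\phi'-\Theta\Delta h$. Then $\Pi L=\Lambda\Pi$, and $\Xi\Pi$ has symbol $\varrho P(k)$ and commutes with $L$. Put $S(t)=\re^{tL}(1-\Xi\Pi)$.

\begin{proposition}[Kernel bounds]\label{prop:lin}
There is $\mu_0>0$ such that, for $t>0$, $j\ge0$ and $R=(1+t)^{1/(2m)}$, the convolution kernels of $G(t)$ and $S(t)$ satisfy
\[
|\nabla^jG(t,y)|\lesssim_jR^{-N-j}\varpi(y/R),\qquad\int(1+|y|)\|S(t,y)\|_{X\to X}\rd y\lesssim\re^{-\mu_0t}.
\]
\end{proposition}

\begin{proof}
A symbol that is bounded in $W^{N+2,1}(\R^N)$ has a kernel of size $O(\varpi)$. By \eqref{eq:order}, the symbols $\tilde\varrho(\xi/R)\re^{t\lambda(|\xi|/R)}$ are bounded in the Schwartz space, uniformly in $t$. This gives the first bound.

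The symbol of $S(t)$ is $\varrho\,\re^{tL_k}(1-P(k))+(1-\varrho)\re^{tL_k}$. Let $\mu$ denote various positive constants. The operator $\re^{tL_k}(1-P(k))$ is a Dunford integral over a fixed contour in the open left half-plane. It is therefore $O(\re^{-\mu t})$ for $t\ge1$ and complex $|k|\le k_0$.

On $\supp(1-\varrho)$ we have $\|\re^{tL_k}\|\lesssim\re^{-\mu(1+k^2)t}$, by the argument of \cite[\S2.2]{dRvW}. For large $k$, diagonalize $D$ and treat $f'(\phi)$ as a bounded perturbation. On the remaining compact set each analytic semigroup decays exponentially by Hypothesis \ref{h3}, and the bounded perturbation theorem makes this locally uniform in $k$. The same theorem extends the bound to complex discs of fixed radius around $k^2$.

Cauchy's estimates now bound the symbol of $S(t)$ in $W^{N+2,1}$ by $C\re^{-\mu_0t}$ for $t\ge1$. For $t\le1$, expand $\re^{tL}$ in the Dyson series with respect to $f'(\phi)$. The series converges in the convolution algebra with weight $1+|y|$, which also contains the kernel of $\Xi\Pi$.
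\end{proof}

We use the following facts without further comment. A multiplier with Schwartz kernel, applied to $h$, differs from its symbol at $0$ times $h$ by $O(\|\nabla h\|)$. If $h$ has Fourier support in $\supp\varrho$, then $\|\nabla h\|\lesssim\|h\|$ and
\begin{equation}\label{eq:Lam}
\Lambda h=-\alpha(-\Delta)^mh+\Delta^{m+1}\Lambda_1h,
\end{equation}
where $\Lambda_1$ has a Schwartz kernel. Pairing $L_0(z\phi')=2D\phi''+c\phi'$ with $e^*$ gives the identity $\langle e^*,D\phi''\rangle=-c/2$ of \cite{dRvW}. Hence, for any $h\in\Cub^1(\R^N)$,
\begin{equation}\label{eq:c2}
\Pi(hD\phi'')=-\tfrac12c\,h+O(\|\nabla h\|).
\end{equation}
If $c=0$, then $\Pi(hD\phi'')=\Delta\Lambda_2h$, where $\Lambda_2$ has a Schwartz kernel.

\section{Nonlinear theory: reduction to the interface}

\subsection{Choice of modulation}

We pass to the frame moving with speed $c$. Let $T\ge1$, let $E>0$ be small, and let $u$ be a solution with
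\begin{equation}\label{eq:B1}
\|u(t)-\phi\|\le E,\qquad0\le t\le T.
\end{equation}
By parabolic smoothing \cite{Lu}, $t\mapsto u(t)$ is smooth from $[1,T]$ to every $\Cub^j$, and $\|u(t)-\phi\|_{C^j}\lesssim_jE$ there. For $t\in[1,T]$ we define $\sigma$, $v$ and $W$ by
\begin{equation}\label{eq:gauge}
v=u(t,y,z+\sigma(t,y))-\phi(z),\qquad W=v-\sigma\phi',\qquad\sigma=-\Pi W.
\end{equation}
The derivative of $W$ with respect to $\sigma$ is $u_z(t,y,z+\sigma)-\phi'(z)=O(E+|\sigma|)$. Thus $\sigma\mapsto-\Pi W$ is a contraction on a small fixed ball of $\Cub(\R^N)$. Its fixed point is smooth in $t$, has Fourier support in $\supp\varrho$, and satisfies
\begin{equation}\label{eq:crude}
\|\sigma(t)\|\lesssim\|u(t)-\phi\|,\qquad\|\sigma(t)\|_{C^j}+\|v(t)\|_{C^j}\lesssim_jE.
\end{equation}
Note that $\|v\|=\|\mathring v\|$. The chain rule and $L(\sigma\phi')=\Delta\sigma\,D\phi'$ yield
\begin{gather}
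\partial_tW=LW+F,\qquad F=|\nabla\sigma|^2D\phi''+\cN,\label{eq:W}\\
\cN=f(\phi+v)-f(\phi)-f'(\phi)v+\sigma_tv_z-\Delta\sigma\,Dv_z-2D(\nabla\sigma\cdot\nabla)v_z+|\nabla\sigma|^2Dv_{zz}.\notag
\end{gather}
Apply $\Pi$ and $1-\Xi\Pi$ to \eqref{eq:W}. This gives $\sigma_t=\Lambda\sigma-\Pi F$ and, for $1\le s\le t\le T$,
\begin{align}
\sigma(t)&=G(t-s)\sigma(s)-\int_s^tG(t-t')\Pi F(t')\rd t',\label{eq:Ds}\\
v(t)&=\Theta\Delta\sigma(t)+S(t-1)W(1)+\int_1^tS(t-t')F(t')\rd t'.\label{eq:Dv}
\end{align}

If $c=0$, we can write $\Pi F=F_0+\nabla\cdot F_1$ with
\begin{align*}
F_0&=\Pi\big(f(\phi+v)-f(\phi)-f'(\phi)v+\sigma_tv_z+\Delta\sigma\,Dv_z+|\nabla\sigma|^2Dv_{zz}\big),\\
F_1&=\Lambda_2\nabla|\nabla\sigma|^2-2\Pi(\nabla\sigma\,Dv_z).
\end{align*}
Move the $z$-derivatives onto $e^*(k)$ and put $V(t,y)=\sup_z|v(t,y,z)|$. Then
\begin{equation}\label{eq:F01}
|F_0|\lesssim\varpi*\big(V(V+|\sigma_t|+|\nabla^2\sigma|+|\nabla\sigma|^2)\big),\qquad
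|F_1|\lesssim\varpi*\big(|\nabla\sigma|(V+|\nabla^2\sigma|)\big).
\end{equation}

\subsection{Control by the slope}

Let $t_*=\infty$ in cases (S1) and (S2), and $t_*=E^{-m/(m-1)}$ in case (S3). For $t\ge1$ define a length $\ell$, a slope $U$ and a curvature $K=U/\ell$ by
\[
\ell=t^{1/(2m)},\quad U=E/\ell\quad(t\le t_*),\qquad\quad U=(E/t)^{1/2},\quad\ell=U^{-1/(2m-1)}\quad(t\ge t_*).
\]
These functions are continuous and monotone, and change by bounded factors when $t$ doubles. They satisfy
\begin{equation}\label{eq:sc}
1\le\ell^{2m}\le t,\qquad U\ell\le E\le K\ell^{2m},\qquad\text{and}\quad U\ell^{2m-1}\le1\ \text{ in case (S3)}.
\end{equation}
In particular $U^2\le EK$ and $K\ge E/t$. Our second bootstrap assumption is
\begin{equation}\label{eq:B2}
\|\nabla\sigma(t)\|\le U(t),\qquad1\le t\le T.
\end{equation}
Put $\psi_2=\int_0^\infty\re^{sL_0}(1-P(0))D\phi''\rd s$, so that $L_0\psi_2=-D\phi''-\frac12c\phi'$.

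\begin{lemma}[Slaving]\label{lem:sl}
Assume one of \textup{(S1)--(S3)}, together with \eqref{eq:B1} and \eqref{eq:B2} for sufficiently small $E$. Then on $[1,T]$, with constants independent of $E$ and $T$,
\begin{gather}
\|v\|+\|\nabla^2\sigma\|+\|\sigma_t\|\lesssim K,\qquad\|\cN\|\lesssim U^2\ell^{-1/2},\label{eq:sl1}\\
\|\nabla^3\sigma\|+\big\|v-\Delta\sigma\,\psi_1-|\nabla\sigma|^2\psi_2\big\|\lesssim K\ell^{-1/2}.\label{eq:sl2}
\end{gather}
In case \textup{(S3)}, moreover, $\|\partial_y^j\sigma\|\lesssim U\ell^{1-j}$ for $2\le j\le m+1$, and
\begin{equation}\label{eq:sl3}
\sigma_t=-\alpha(-\partial_y^2)^m\sigma+\tfrac12c\sigma_y^2+\cR,\qquad\|\cR\|\lesssim U\ell^{1/2-2m}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z(t)=1+\sup_{[1,t]}(\|v\|+\|\nabla^2\sigma\|)/K$. By \eqref{eq:crude}, $Z(1)\lesssim1$.

\emph{Step 1: The residual.} Interpolation, \eqref{eq:crude} and \eqref{eq:sc} give
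\[
\|v\|_{C^2}\lesssim\|v\|^{1-\frac1{4m}}\|v\|_{C^{8m}}^{\frac1{4m}}\lesssim ZK(E/K)^{\frac1{4m}}\le ZU\ell^{-1/2}.
\]
We have $\|\cN\|\lesssim\|v\|^2+(U+\|\sigma_t\|)\|v\|_{C^2}$ and $\|\sigma_t\|\lesssim\|\nabla^2\sigma\|+\|F\|\lesssim U+\|\cN\|$. Since $\|v\|_{C^2}\lesssim E$, the term $\|\cN\|\|v\|_{C^2}$ can be absorbed. Therefore
\[
\|\cN\|\lesssim Z^2U^2\ell^{-1/2},\qquad\|\sigma_t\|\lesssim Z^2K.
\]
By \eqref{eq:Dv} and Proposition \ref{prop:lin}, $\|v\|\lesssim\|\nabla^2\sigma\|+K+EZ^2K$.

\emph{Step 2: Derivatives of $\sigma$.} Use \eqref{eq:Ds} with $s=\max\{1,t-\frac12\ell(t)^{2m}\}$. Then $s\ge t/2$, and $1+t-s$ is comparable to $\ell^{2m}$. The first term contributes $O(U\ell^{1-j})$ to $\nabla^j\sigma(t)$. It remains to bound the contribution of the integral.

In case (S1), put one derivative on $|\nabla\sigma|^2$. For $j=2$ the integral is at most a constant times
\[
\ell ZUK+Z^2U^2\ell^{-1/2}\log(2+\ell)\lesssim EZ^2K.
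\]
In case (S2), \eqref{eq:F01} gives $\|F_1\|\lesssim ZUK$ and $\|F_0\|\lesssim Z^3K^2$. For $j=2$ we obtain $\ell ZUK+\ell^2Z^3K^2\lesssim EZ^3K$. In case (S3), for $2\le j\le m+1<2m$, we obtain
\[
\ell^{2m-j}\big(U^2+Z^2U^2\ell^{-1/2}\big)\le U\ell^{1-j}\big(1+E^{\frac1{4m}}Z^2\big),
\]
because $U\ell^{2m-3/2}\le\min\{\ell^{-1/2},E\ell^{2m-2}\}\le E^{1/(4m)}$.

In all cases $Z\lesssim1+E^{1/(4m)}Z^3$, so $Z\lesssim1$ by continuity. This proves \eqref{eq:sl1} and the derivative bounds in case (S3). In the other two cases, the same computation with $j=3$ gives
\[
\|\nabla^3\sigma\|\lesssim K/\ell+UK\log(2+\ell)+U^2\ell^{-1/2}+\ell K^2\lesssim K\ell^{-1/2}.
\]

\emph{Step 3: Expansions.} In \eqref{eq:Dv} we have $\Theta\Delta\sigma=\Delta\sigma\,\psi_1+O(\|\nabla^3\sigma\|)$. The terms with $W(1)$ and $\cN$ are $O(K\ell^{-1/2})$. The first derivatives of $|\nabla\sigma|^2$ in space and time are $O(UK)$. By Proposition \ref{prop:lin} we may thus freeze this factor at $(t,y)$, with error $O(UK)$. Since $\int S(\tau,y)\rd y=\re^{\tau L_0}(1-P(0))$, we arrive at \eqref{eq:sl2}.

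In case (S3), repeat Step 2 with $j=2m+2$ and one derivative on $\sigma_y^2$. The time integrals now converge, and $\|\partial_y^{2m+2}\sigma\|\lesssim U\ell^{-2m-1}+UK+U^2\ell^{-1/2}$. Together with \eqref{eq:Lam}, \eqref{eq:c2} and $U\le\ell^{1-2m}$, this gives \eqref{eq:sl3}.
\end{proof}

\section{Nonlinear theory: forced hyperviscous Hamilton--Jacobi equation}\label{sec:HJ}

Fix $m\ge2$ and $M\ge1$. In this section constants depend only on $m$ and $M$. We call a smooth function $h$ on $[0,T]\times\R$, bounded with all its derivatives, \emph{admissible} if
\begin{gather*}
h_t=\tfrac12h_x^2-(-\partial_x^2)^mh+r,\qquad|r|\le\eta:=T^{-1/(4m)},\\
|h_x|\le1,\qquad|\partial_x^jh|\le M\quad(2\le j\le m+1).
\end{gather*}
Here $\cH$ is the semigroup for $c=1$, given by the Hopf--Lax formula
\[
[\cH(\tau)g](x)=\sup_{x'}\Big(g(x')-\frac{(x-x')^2}{2\tau}\Big).
\]
It is nonexpansive in the supremum norm, fixes constants, and does not increase Lipschitz constants. Also $0\le\cH(\tau)g-g\le\frac12\tau(\Lip g)^2$.

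\begin{proposition}[Inviscid approximation and slope improvement]\label{prop:HJ}
Let $\gamma=1/(32m)$. There are $C,b,T_0>0$ such that, for $T\ge T_0$, every admissible $h$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $0\le s\le s+\tau\le T$,
\[
\|h(s+\tau)-\cH(\tau)h(s)\|\le e(\tau):=C\big((1+\tau)^{1/4}+\tau T^{-\gamma}\big).
\]
\item If $\|h(0)\|\le bT$, then $\|h_x(T)\|\le\frac14$.
\end{enumerate}
\end{proposition}

\subsection{A weighted entropy inequality}

Given $\beta>0$ and a focusing time $t_f$, put $\varsigma=t_f-t$ and
\begin{gather*}
\theta=h-\frac{x^2}{2\varsigma},\qquad q=\theta_x,\qquad w=\re^{\beta\theta},\\
I=\int wq^2\rd x,\qquad J=\int w\rd x,\qquad\Omega=\sup_xw.
\end{gather*}

\begin{lemma}\label{lem:ent}
There are $\beta_0\in(0,1]$ and $C>0$ such that, whenever $\beta\le\beta_0$, $\beta\varsigma\ge1$ and $\eta\varsigma^3\le1$,
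\[
\Omega\le3\beta^2\varsigma I,\qquad I\le C\varsigma\Omega,\qquad I'\le\frac C\varsigma I-\frac{\beta I^2}{12J}.
\]
\end{lemma}

\begin{proof}
In the inner region $|x|\le4\varsigma$ we have $|q|\le5$. In the outer region $|x|\ge4\varsigma$, the bound $|h_x|\le1$ gives $w\le\Omega\re^{-\beta|x|}$ and $|q|\le2|x|/\varsigma$. Hence $I\lesssim\varsigma\Omega$ and $J\le10\varsigma\Omega$. From $2\Omega\le\int|w_x|\le\beta\sqrt{IJ}$ we deduce $\Omega\le3\beta^2\varsigma I$, and so $J\le30\varsigma^2I$.

Since $m\ge2$, the hyperviscosity annihilates the parabola. Thus
\[
\theta_t=\tfrac12q^2+\frac x\varsigma q-(-\partial_x^2)^m\theta+r,\qquad I'=-\int w(\beta q^2+2q_x)\,\theta_t.
\]
After integration by parts, the first two terms of $\theta_t$ contribute exactly
\[
-\frac\beta2\int wq^4+\frac\beta3\int wq^4-\int\frac x\varsigma(wq^2)_x=-\frac\beta6\int wq^4+\frac I\varsigma.
\]
As $|q_x|\le M+1$, the forcing contributes at most $C\eta(I+J)\lesssim I/\varsigma$.

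For the remaining term, write $\partial_x^{m-1}[w(\beta q^2+2q_x)]=w(2\partial_x^mq+\mathcal P)$. Here $\mathcal P$ is a linear combination of products $\beta^{i-1}\partial_x^{j_1}q\cdots\partial_x^{j_i}q$ with $2\le i\le m+1$ and all $j_l\le m-1$. After $m-1$ integrations by parts, the contribution is
\[
-\int w(2\partial_x^mq+\mathcal P)\partial_x^mq\le-\int w(\partial_x^mq)^2+\frac14\int w\mathcal P^2.
\]
In the inner region all $\partial_x^jq$ with $j\le m$ are bounded, so $\mathcal P^2\lesssim\beta^2\sum_{j<m}|\partial_x^jq|^4$. Divide this region into intervals of length between $1$ and $2$. On each of them $w$ varies by a bounded factor, and the intermediate derivatives of $q$ are controlled in $L^4$ by $q$ and $\partial_x^mq$. Consequently,
\[
\int_{|x|\le4\varsigma}w\mathcal P^2\le C\beta^2\int w\big(q^4+(\partial_x^mq)^2\big)\le\frac\beta{12}\int wq^4+\int w(\partial_x^mq)^2
\]
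if $\beta_0$ is small. In the outer region $\mathcal P^2\lesssim\beta^2(|x|/\varsigma)^{2m+2}$, whence
\[
\int_{|x|\ge4\varsigma}w\mathcal P^2\lesssim\beta\Omega(\beta\varsigma)^{-2m-2}\lesssim I/\varsigma.
\]
Add these bounds and use $\int wq^4\ge I^2/J$.
\end{proof}

\subsection{Comparison with the Hopf--Lax formula}

\begin{proof}[Proof of Proposition \ref{prop:HJ}\textup{(i)}]
By translation it suffices to estimate the difference at $x=0$. Let $t=s+\tau$, and suppose first that $0<\tau\le\bar\tau:=T^{1/(16m)}$.

For the upper bound take $\beta=\beta_0$ and $t_f=t+1/\beta_0$. For large $T$, Lemma \ref{lem:ent} applies on $[s,t]$ and gives
\[
\re^{\beta h(t,0)}\le\Omega(t)\lesssim I(t)\lesssim(1+\tau)^CI(s)\lesssim(1+\tau)^{C+1}\Omega(s).
\]
Moreover, $\beta^{-1}\log\Omega(s)=[\cH(\tau+1/\beta)h(s)](0)\le[\cH(\tau)h(s)](0)+1/(2\beta)$. Therefore $h(t,0)\le[\cH(\tau)h(s)](0)+C\log(2+\tau)$.

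For the lower bound, let $\bar h$ be the convolution of $h$ in $x$ with a nonnegative mollifier of width $\rho=(1+\tau)^{1/4}$. Then $|\bar h-h|\le\rho$, and Jensen's inequality gives
\[
\bar h_t\ge\tfrac12\bar h_x^2-C\rho^{1-2m}-\eta.
\]
Integrate along the segment from $(s,x)$ to $(t,0)$, using $\frac12\bar h_x^2+p\bar h_x\ge-\frac12p^2$ with $p=-x/\tau$. We obtain
\[
h(t,0)\ge h(s,x)-\frac{x^2}{2\tau}-2\rho-C\tau\rho^{-3}-\eta\tau.
\]
Taking the supremum over $x$ shows that the error is $O((1+\tau)^{1/4})$.

If $\tau>\bar\tau$, divide the interval into $\lceil\tau/\bar\tau\rceil$ equal parts. Since $\cH$ is nonexpansive, the errors add up to $O(\tau\bar\tau^{-3/4})=O(\tau T^{-\gamma})$.
\end{proof}

\subsection{Iteration over scales}

\begin{lemma}\label{lem:lip}
If $g,\tilde g$ are bounded and Lipschitz, then $\Lip\cH(\tau)g\le\Lip\tilde g+2\sqrt{\|g-\tilde g\|/\tau}$.
\end{lemma}

\begin{proof}
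Let $l=\Lip\tilde g$. At a point $x$ of differentiability, the derivative of $\cH(\tau)g$ is $p=(x'-x)/\tau$, where $x'$ is a maximizer. Suppose that $|p|>l$, and compare $x'$ with $x''=x+\tau l\,p/|p|$:
\[
\tfrac12\tau(p^2-l^2)\le g(x')-g(x'')\le2\|g-\tilde g\|+\tau l(|p|-l).
\]
This says that $\tau(|p|-l)^2\le4\|g-\tilde g\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:HJ}\textup{(ii)}]
Let $\tau_*$ be a large number, to be fixed at the end. Implicit constants will not depend on it. Put $b=\tau_*^{-3/4}$. Choose $T_0\ge4\tau_*$ so large that (i) holds and that $T^{-\gamma/2}\log T\le\tau_*^{-3/8}$ and $\eta(4\tau_*)^3\le1$ for $T\ge T_0$.

\emph{Step 1: Slope on large scales.} Let $\tau_j=2^{-j}T$, $t_j=T-\tau_j$ and $g_j=\cH(\tau_j)h(t_{j-1})$. By (i), $\|h(t_j)-g_j\|\le e(\tau_j)$. Lemma \ref{lem:lip} gives
\[
\Lip g_1\le\sqrt{8b},\qquad\Lip g_{j+1}\le\Lip g_j+C\big(\tau_j^{-3/8}+T^{-\gamma/2}\big)\quad\text{if }\tau_j\ge1.
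\]
Stop at the index $j$ for which $\tau:=\tau_j\in[\tau_*,2\tau_*)$. Summation yields $\Lip g_j\lesssim\tau^{-3/8}$. Hence, for $t\in[T-\tau,T]$,
\[
\|h(t)-g_j\|\le2e(\tau)+\tfrac12\tau(\Lip g_j)^2\lesssim\tau^{1/4}.
\]
After subtracting the constant $g_j(0)$ from $h$, we have on this time interval
\begin{equation}\label{eq:flat}
|h(t,x)|\lesssim\tau^{1/4}+\tau^{-3/8}|x|.
\end{equation}

\emph{Step 2: Pointwise slope.} Apply Lemma \ref{lem:ent} on $[T-\tau,T]$ with $\beta=\tau^{-1/4}$ and $t_f=T+\tau$, so that $\tau\le\varsigma\le2\tau$. By \eqref{eq:flat},
\[
\beta\theta\le C+C\tau^{-5/8}|x|-\tfrac14\tau^{-5/4}x^2,
\]
and so $J\lesssim\tau^{5/8}$. It follows that $(1/I)'\ge-C\tau^{-1}(1/I)+C^{-1}\tau^{-7/8}$. Whatever the value of $I(T-\tau)$, this implies $I(T)\lesssim\tau^{-1/8}$.

On $|x|\le1$ we have $w\gtrsim1$ by \eqref{eq:flat}, and $|q_x|\le M+1$. Since $|q(T,0)|\le1$,
\[
|h_x(T,0)|^3=|q(T,0)|^3\lesssim\int_{-1}^1q(T,x)^2\rd x\lesssim\tau_*^{-1/8}.
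\]
For large $\tau_*$ we conclude that $|h_x(T,0)|\le\frac14$. The same argument applies at every point.
\end{proof}

\section{Nonlinear theory: closing the iteration}

In case (S3) we rescale space and time, and reflect $z$ if necessary, so that $c=\alpha=1$.

\begin{proposition}[Bootstrap]\label{prop:boot}
In each of the cases \textup{(S1)--(S3)}, for every sufficiently large $A$ there is $\eps>0$ with the following property. If $0<E_0\le\eps$ and $E=AE_0$, then \eqref{eq:B1} and \eqref{eq:B2} imply the same bounds with right-hand sides halved.
\end{proposition}

\begin{proof}
By \eqref{eq:sl1} there is a time $t_0\ge1$, independent of $A$, such that $\|v(t)\|\le E/4$ for $t\ge t_0$. On $[0,t_0]$, Gr\"onwall's inequality gives $\|u(t)-\phi\|\lesssim E_0$. In particular $\|\sigma(1)\|\lesssim E_0$. Since $\|u-\phi\|\le\|v\|+\|\phi'\|\|\sigma\|$, it suffices to prove
\begin{equation}\label{eq:goal}
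\|\phi'\|\|\sigma(t)\|\le\tfrac14E,\qquad\|\nabla\sigma(t)\|\le\tfrac12U(t),\qquad1\le t\le T.
\end{equation}

\emph{Step 1: A Carleson estimate in cases \textup{(S1)} and \textup{(S2)}.} Let $Q=|\nabla^m\sigma|+|\nabla\sigma|^m$, so that $\|Q\|\lesssim Et^{-1/2}$. In case (S1) put $F_0=\Pi F$ and $F_1=0$. In both cases we have the pointwise bounds
\begin{equation}\label{eq:pt}
|F_0|\lesssim Q^2+E^2t^{-9/8},\qquad|F_1|\lesssim|\nabla\sigma|Q+E^2t^{-7/8}.
\end{equation}
For (S1) this follows from \eqref{eq:c2} and \eqref{eq:sl1}. For (S2), Lemma \ref{lem:sl} gives $V\lesssim Q+K\ell^{-1/2}$, $\Lip Q\lesssim K\ell^{-1/2}$ and $\|\sigma_t\|\lesssim\|\nabla^3\sigma\|+\|F_0\|+\|F_1\|\lesssim K\ell^{-1/2}$. We insert these in \eqref{eq:F01}.

Fix $(t,y_0)$ and let $R=t^{1/(2m)}$. For $1\le s\le t$ put
\[
\av g=R^{-N}\int\varpi\Big(\frac{y-y_0}R\Big)g(y)\rd y,\qquad\chi(s)=E^2\big(s^{-9/8}+R^{-1}s^{-1+1/(2m)}\big).
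\]
Then $\int_1^t\chi\lesssim E^2$. In an integration by parts, each derivative that falls on the weight costs a factor $O(R^{-1})$, and $R^{-1}\le s^{-1/(2m)}$. Integrate by parts $m$ times in the first term of \eqref{eq:Lam} and $m+1$ times in the second. Using $\|\nabla^{m+1}\sigma(s)\|\lesssim Es^{-5/8}$, we find
\[
\av{\sigma\Lambda\sigma}=-\alpha\av{|\nabla^m\sigma|^2}+O(\chi),\qquad|\av{\sigma F_0}|\lesssim E\av{Q^2}+\chi.
\]
In case (S2), one integration by parts also gives
\[
\av{|\nabla\sigma|^4}\lesssim E\av{|\nabla\sigma|^2|\nabla^2\sigma|}+R^{-1}EU^3\lesssim E\big(\av{Q^2}+\chi\big).
\]
With the Cauchy--Schwarz inequality this yields
\[
|\av{\sigma\nabla\cdot F_1}|\lesssim\av{|\nabla\sigma|^2Q}+\chi\lesssim E^{1/2}\av{Q^2}+\chi.
\]
It also shows that $\av{Q^2}\lesssim\av{|\nabla^m\sigma|^2}+\chi$, which is trivial in case (S1). For small $E$ we conclude that $\frac{\mathrm d}{\mathrm ds}\av{\sigma^2}\le-C^{-1}\av{Q^2}+C\chi$. Therefore
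\begin{equation}\label{eq:carl}
\int_1^t\av{Q^2}\rd s\lesssim E^2.
\end{equation}

\emph{Step 2: Conclusion in cases \textup{(S1)} and \textup{(S2)}.} Evaluate \eqref{eq:Ds} with $s=1$ at $y_0$. For $t'\le t/2$ the kernel of $G(t-t')$ is $O(R^{-N}\varpi(\cdot/R))$, so $F_0$ contributes $O(E^2)$ by \eqref{eq:pt} and \eqref{eq:carl}. For $t'\ge t/2$ we use $\|F_0\|\lesssim E^2/t$. The term with $F_1$ is at most $CE^2\int_1^t(t-t')^{-1/4}(t')^{-3/4}\rd t'$. Thus
\begin{equation}\label{eq:nearlin}
\|\sigma(t)-G(t-1)\sigma(1)\|\lesssim E^2,
\end{equation}
and $\|\sigma(t)\|\lesssim E_0+E^2$. Now \eqref{eq:Ds} with $s=\max\{1,t/2\}$ and the supremum bounds on $F_0$ and $F_1$ give $\ell\|\nabla\sigma(t)\|\lesssim E_0+E^2$. Choosing $A$ large and then $\eps$ small proves \eqref{eq:goal}.

\emph{Step 3: Early times in case \textup{(S3)}.} Let $B\ge2$ and define $t_1\ge2t_*$ by $Et_1^{1-1/m}=B$. We shall choose $B$, $A$ and $\eps$ in this order. For $t\le\min\{T,t_1\}$ let
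\[
Y(t)=\sup_{1\le s\le t}\big(\|\sigma(s)\|+s^{1/(2m)}\|\sigma_y(s)\|\big).
\]
By \eqref{eq:sl1}, $\|F(s)\|\le CY^2s^{-1/m}+C_BE^2s^{-5/(4m)}$. Since $t_1\ge1/E$, formula \eqref{eq:Ds} gives
\[
Y\le CE_0+CBE^{-1}Y^2+C_BE^{1+1/(4m)}.
\]
For small $\eps$ the last term is at most $E_0$. If $A/B$ is large, continuity yields $Y\le C_1E_0$, with $C_1$ independent of $A$ and $B$. As $U(t)\ge B^{-1/2}Et^{-1/(2m)}$ for $t\le t_1$, we obtain \eqref{eq:goal} on this interval for large $A$.

\emph{Step 4: Late times in case \textup{(S3)}.} Let $t_1\le2s\le T$. With $U=U(s)$ and $\ell=\ell(s)$, define $h$ by
\[
\sigma(s+\ell^{2m}\tau,\ell x)=U\ell\,h(\tau,x),\qquad0\le\tau\le T_s:=s\ell^{-2m}.
\]
Since $U=\ell^{1-2m}$ and $U^2s=E$, we have
\[
T_s=\frac E{U\ell}=E\ell^{2m-2}=\big(Es^{1-1/m}\big)^{\frac m{2m-1}}\ge(B/2)^{1/2}.
\]
By \eqref{eq:sl3}, $h$ solves the equation of Section \ref{sec:HJ} with $|r|\lesssim\ell^{-1/2}=(E/T_s)^{1/(4m-4)}$. For small $E$ it is therefore admissible on $[0,T_s]$. The constant $M$ comes from Lemma \ref{lem:sl} and is independent of $A$ and $B$. For large $B$, Proposition \ref{prop:HJ} gives
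\begin{gather}
\|\sigma(t)-\cH(t-s)\sigma(s)\|\lesssim E\big(Es^{1-1/m}\big)^{-\gamma/2},\qquad s\le t\le2s,\label{eq:dy}\\
\|\sigma(s)\|\le bE\quad\Longrightarrow\quad\|\sigma_y(2s)\|\le\tfrac14U(s)\le\tfrac12U(2s).\label{eq:imp}
\end{gather}
Given $t\in[t_1,T]$, apply \eqref{eq:dy} with $s=t/2,t/4,\dots$ until $s<t_1$. The errors form a geometric series, so
\[
\|\sigma(t)\|\le C_1E_0+CEB^{-\gamma/2}=(C_1/A+CB^{-\gamma/2})E.
\]
By Step 3 this bound holds on all of $[1,T]$. Choose $B$ and then $A$ so that the last bracket is at most $\min\{b,1/(4\|\phi'\|)\}$. Then \eqref{eq:imp} completes the proof of \eqref{eq:goal}.
\end{proof}

\section{Proofs of the main results}

\subsection{Stability and front dynamics}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:HJ}]
We may assume $E_0>0$. There is a unique maximal solution, and it persists as long as it stays bounded \cite{Lu}. For large $A$ and $E=AE_0$, the bounds \eqref{eq:B1} and \eqref{eq:B2} hold with $T=1$. By Proposition \ref{prop:boot} and continuity they hold for all $T$, and the solution is global. Theorem \ref{thm:main} follows for $t\ge1$ from \eqref{eq:crude} and \eqref{eq:sl1}; in case (S3), note that
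\[
U=\min\big\{Et^{-\frac1{2m}},(E/t)^{\frac12}\big\},\qquad K=\min\big\{Et^{-\frac1m},(E/t)^{\frac m{2m-1}}\big\}.
\]
To include all $t\ge0$, multiply $\sigma$ by a smooth cutoff that vanishes for $t\le\frac32$ and equals $1$ for $t\ge2$.

For $s\ge t_1$, Theorem \ref{thm:HJ} follows with $\gamma_0=\gamma/2$ by summing \eqref{eq:dy} over $s,2s,4s,\dots$. For $s\le t_1$ it follows from $\|\sigma\|\lesssim E_0$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
The solution depends only on $(t,y_1,z)$, so we may take $d=2$. Clearly $E_0\lesssim\delta$. Apply the seminorm $\limsup_{y\to\pm\infty}\sup_z|\cdot|$ to the Duhamel formula for $u-\phi(\cdot\mp\delta)$. Gr\"onwall's inequality shows that it vanishes at all times. The same seminorm applied to the contraction \eqref{eq:gauge} gives
\[
\lim_{y\to\pm\infty}\sigma(t,y)=\pm\delta,\qquad t\ge1.
\]
Here $\sigma$ is taken without the cutoff in time.

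Suppose that the theorem fails. Since $\phi$ is nonconstant and has limits, $\|\phi(\cdot-a)-\phi\|\gtrsim\min\{|a|,1\}$. Thus $v(t,y,\cdot)=\phi(\cdot-a)-\phi+o(K)$ for some $a=a(t,y)=O(K)$. By \eqref{eq:sl2},
\begin{equation}\label{eq:contra}
\sup_y\operatorname{dist}\big(\sigma_{yy}\psi_1+\sigma_y^2\psi_2,\R\phi'\big)=o(K),\qquad t\to\infty.
\end{equation}

\emph{Cases \textup{(S1)} and \textup{(S2)}.} The rescaled kernels of $G(t)$ converge to the kernel of $\re^{-\alpha(-\partial^2)^m}$. By dominated convergence, $[G(t-1)\sigma(1)](\ell x)\to\delta g(x)$, where $g$ is independent of $\delta$ and $g(\pm\infty)=\pm1$. For small $\delta$ and large $t$, \eqref{eq:nearlin} therefore gives $\|\sigma_y(t)\|\gtrsim\delta/\ell$. As $\sigma_y$ vanishes at infinity, $|\sigma_y|$ attains its maximum, and there $\sigma_{yy}=0$. Now \eqref{eq:contra} forces $\psi_2\in\R\phi'$, that is, $D\phi''+\frac12c\phi'=0$. This is impossible, since $\phi'\neq0$ decays at both ends.

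\emph{Case \textup{(S3)}.} Here $U^2=o(K)$ and $L_0\psi_1=D\phi'\ne0$. So \eqref{eq:contra} gives $\kappa:=\sup_{[t,2t]}\|\sigma_{yy}\|=o(K(t))$. Let $\bar\sigma$ be the mollification of $\sigma$ in $y$ at scale $\ell(t)$. On $[t,2t]$ we have $\|\bar\sigma-\sigma\|\le U\ell=o(1)$ and, by \eqref{eq:sl3},
\[
\|\bar\sigma_t-\tfrac12\bar\sigma_y^2\|\lesssim\kappa^2\ell^2+\kappa\ell^{2-2m}+U^2\ell^{-1/2}=o(U^2)=o(1/t).
\]
The smooth function $\tau\mapsto-\bar\sigma(2t-\tau)$ satisfies the same estimate. By the comparison principle for the inviscid equation, $\sigma(t)=-\cH(t)[-\sigma(2t)]+o(1)$. Hence $x\mapsto\sigma(t,\sqrt t\,x)-x^2/2$ is within $o(1)$ of a concave function.

On the other hand, for fixed $s$ and $x<0$, the Hopf--Lax formula gives
\[
\lim_{t\to\infty}[\cH(t-s)\sigma(s)](\sqrt t\,x)=\max\{-\delta,\ \sup\sigma(s)-x^2/2\}.
\]
Since $\cH$ preserves suprema, Theorem \ref{thm:HJ} shows that $\sup\sigma(s)$ tends to some $\sigma_\infty\ge\delta$. It then shows that $\sigma(t,\sqrt t\,x)\to\max\{-\delta,\sigma_\infty-x^2/2\}$ for $x<0$. This limit has a convex corner, which contradicts the concavity found above.
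\end{proof}

\subsection{Instability}

It suffices to take $d=3$ in case (U1) and $d=2$ in case (U2). In case (U1), let $\Gamma$ be the hexagonal lattice with shortest vectors of length $1$, and put $\cQ(h)=\frac12|\nabla h|^2$. In case (U2), let $\Gamma=\mathbb Z$ and $\cQ(h)=h_{xx}^2$.

We consider real functions $h=\sum_{k\in\Gamma\setminus\{0\}}h_k\re^{\ri k\cdot x}$ that are invariant under the orthogonal symmetries of $\Gamma$. Put $|h|_j=\sum|k|^j|h_k|$. Let $h_\circ$ be the common coefficient on $|k|=1$, and let $h_>$ be the part of $h$ with $|k|>1$. Define $\cT_0h=(-\Delta)^{-m}\cQ(h)$, with the mean of $\cQ(h)$ discarded.

\begin{lemma}[Trapping region]\label{lem:trap}
There are $R,\delta>0$ and a continuous curve of such trigonometric polynomials $h^\mu$, $\mu\in[\mu_-,\mu_+]$, with $h^\mu_\circ>0$ and the following property. If $h=h^\mu+g$ with $g_\circ=0$ and $|g|_2\le R$, then
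\[
|(\cT_0h-h^\mu)_>|_2\le R-\delta,\qquad\text{and}\qquad\pm(\cT_0h-h)_\circ\ge\delta\quad\text{if }\mu=\mu_\pm.
\]
\end{lemma}

\begin{proof}
\emph{Case \textup{(U1)}.} Take $h^\mu=\mu\sum_{|k|=1}\re^{\ri k\cdot x}$, $\mu\in[1,3]$ and $R=2.1$. The shells $|k|^2=1,3,4$ have six points each. On them $\cQ(h^\mu)$ has the coefficients $\frac12\mu^2$, $-\frac12\mu^2$ and $-\frac12\mu^2$, and it has no other nonconstant modes. For $|l|^2\ge3$, the Cauchy--Schwarz inequality gives $\sum_{|k|=1}|k\cdot l|\le\sqrt{18}\,|l|\le\sqrt6\,|l|^2$. The coefficients of $\cQ(g)$ have absolute sum at most $\frac12|g|_1^2\le R^2/6$. As $m\ge4$,
\[
|(\cT_0h)_>|_2\le3\mu^2\big(\tfrac1{27}+\tfrac1{64}\big)+\tfrac1{27}\big(\sqrt6\,\mu R+\tfrac16R^2\big)<2.03.
\]
Let $g_{(3)}$ and $g_{(4)}$ be the coefficients of $g$ on $|k|^2=3$ and $|k|^2=4$. Then $18|g_{(3)}|+24|g_{(4)}|\le R$ and $(\nabla h^\mu\cdot\nabla g)_\circ=\mu(3g_{(3)}+2g_{(4)})$. Thus
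\[
\big|(\cT_0h)_\circ-\tfrac12\mu^2\big|\le\tfrac16\mu R+\tfrac1{36}R^2.
\]
The right-hand side is below $0.48$ for $\mu=1$ and below $1.18$ for $\mu=3$. At these points $\frac12\mu^2-\mu$ equals $-\frac12$ and $\frac32$.

\emph{Case \textup{(U2)}.} Put $w=-h_{xx}$. Then $-(\cT_0h)_{xx}$ has coefficients $|k|^{2-2m}(w^2)_k$. Take
\[
-h^\mu_{xx}=2a\cos x+2\mu\cos2x,\qquad a=2^{m-1}\sqrt\mu,\qquad\mu\in[\tfrac14,\tfrac34],\qquad R=0.44.
\]
The square of this function has coefficients $2a\mu,a^2,2a\mu,\mu^2$ at $k=1,2,3,4$, and $4^{1-m}a^2=\mu$. Hence $|(\cT_0h-h^\mu)_>|_2$ is at most
\[
4a\mu\,9^{1-m}+2\mu^216^{1-m}+2aR\big(4^{1-m}+16^{1-m}\big)+4^{1-m}(4\mu R+R^2).
\]
This is largest for $m=3$ and $\mu=\frac34$, where it is below $0.431$. Finally, $a\ge2$ gives $|(w^2)_1-2a\mu|\le aR+\frac12R^2<0.49a$, while $2a\mu-a=\pm\frac12a$ at the endpoints.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inst}]
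Put $(p,\zeta)=(2m-2,\alpha/c)$ in case (U1), and $(p,\zeta)=(2m-4,-\alpha/\nu)$ in case (U2). Note that $p\ge2$. For small $\kappa>0$ we seek a solution of \eqref{eq:W} of the form
\[
\sigma=\omega t+\sigma_0(y),\qquad\sigma_0(y)=\zeta\kappa^ph(\kappa y),\qquad v=\Theta\Delta\sigma_0+\tilde v(y,z),
\]
where $\tilde v$ has the periods and symmetries of $\sigma_0$. Let $\cS=\int_0^\infty S(t)\rd t$, so that $L\cS=\Xi\Pi-1$. It suffices to solve
\begin{equation}\label{eq:LS}
\tilde v=\cS F,\qquad\omega=-\operatorname{mean}(\Pi F),\qquad\Lambda\sigma_0=\Pi F+\omega,
\end{equation}
with $\sigma_0$ having Fourier support in $\supp\varrho$. Indeed, then $W=\cS F-\Xi\sigma_0-\omega t\phi'$ satisfies $LW+F=-\omega\phi'=\partial_tW$.

\emph{Step 1: Reduction.} Let $h$ range over a bounded set for $|\cdot|_4$. By Proposition \ref{prop:lin} and elliptic Schauder estimates, $\cS$ is bounded from $C^{0,1/2}(\R^d)$ to $C^{2,1/2}(\R^d)$. On a ball $\|\tilde v\|_{C^{2,1/2}}+|\omega|\le C\kappa^{2p+2}$, the term $\cN$ is $O(\kappa^{2p+3})$ in $C^{0,1/2}$ and has Lipschitz constant $O(\kappa)$ in $(\tilde v,\omega)$. The first two equations of \eqref{eq:LS} thus have a unique solution in such a ball, and it depends continuously on $h$. We claim that, in the supremum norm,
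\begin{equation}\label{eq:PF}
\Pi F=-\alpha\zeta\kappa^{p+2m}\big(\cQ(h)(\kappa y)+O(\kappa)\big).
\end{equation}
In case (U1) this is \eqref{eq:c2}.

In case (U2), let $\nu_1=\langle e^*,D\psi_1'\rangle$. Pairing $L_0(z\psi_1)=zD\phi'+2D\psi_1'$ with $e^*$ gives $\langle e^*,zD\phi'\rangle=-2\nu_1$. Since $2D\phi''=(L_k+k^2D)(z\phi')$ and $\lambda(k)=O(k^6)$, it follows that $\langle e^*(k),D\phi''\rangle=-\nu_1k^2+O(k^4)$. The terms of $\cN$ involving $\tilde v$ or $\omega$ are $O(\kappa^{3p+3})$. Up to errors $O(\kappa^{2p+5})$ we therefore have
\[
\Pi(\sigma_y^2D\phi'')=\nu_1(\sigma_y^2)_{yy},\qquad\Pi\cN=(\nu-2\nu_1)\sigma_{yy}^2-2\nu_1\sigma_y\sigma_{yyy}.
\]
The sum is $\nu\sigma_{yy}^2$, which proves \eqref{eq:PF}.

\emph{Step 2: A fixed point.} The last equation of \eqref{eq:LS} holds if $h=\cT_\kappa h$, where
\[
(\cT_\kappa h)_k=\frac{(\Pi F)_k}{\zeta\kappa^p\lambda(\kappa|k|)}\quad\text{if }0\ne\kappa k\in\supp\varrho,\qquad(\cT_\kappa h)_k=0\quad\text{otherwise}.
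\]
Here $(\Pi F)_k$ is the coefficient of $\re^{\ri\kappa k\cdot y}$. By \eqref{eq:PF}, $(\cT_\kappa h)_k$ is $O(|k|^{-2m})$ and converges to $(\cT_0h)_k$ as $\kappa\to0$. In both cases $\sum_{k\neq0}|k|^{4-2m}<\infty$. So $\cT_\kappa\to\cT_0$ in $|\cdot|_4$, uniformly on bounded sets.

Choose $R'$ such that $|\cT_0h-h^\mu|_4\le R'-1$ for all $h$ in Lemma \ref{lem:trap}. This is possible because $\cQ(h)$ is bounded in terms of $|h|_2$. Consider the closed convex set of pairs $(\mu,g)$ as in that lemma with $|g|_4\le R'$, and the map
\[
(\mu,g)\mapsto\Big(\pi\big(\mu-(\cT_\kappa h-h)_\circ\big),\ (\cT_\kappa h-h^\mu)_>\Big),
\]
where $\pi$ is the nearest-point projection onto $[\mu_-,\mu_+]$. For small $\kappa$ this is a continuous self-map with finite-dimensional range. By Schauder's theorem it has a fixed point. The signs in Lemma \ref{lem:trap} exclude $\mu=\mu_\pm$, so $h=\cT_\kappa h$.

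\emph{Step 3: Drift.} Since $h_\circ$ is bounded away from zero, so is the mean of $\cQ(h)$. By \eqref{eq:PF}, $\omega\ne0$ for small $\kappa$. In the original frame,
\[
u(t,y,z)=(\phi+v)\big(y,z-(c+\omega)t-\sigma_0(y)\big)
\]
solves \eqref{eq:rd} with $\|u_0-\phi\|=O(\kappa^p)$. At $t=1/|\omega|$ its distance from $\utf(t)$ is $\|\phi(\cdot-1)-\phi\|+O(\kappa^p)$, and $\|\phi(\cdot-1)-\phi\|>0$.
\end{proof}

\section{Outlook and open problems}\label{sec:out}

Under Hypotheses \ref{h1}--\ref{h3}, our results decide Lyapunov stability except in two situations.

The first is $d\ge3$, $c\ne0$ and $m\in\{2,3\}$, which includes the generic threshold for moving fronts in three dimensions. The cancellation in Lemma \ref{lem:ent} is specific to one transverse variable. By Theorem \ref{thm:inst}, no replacement for it can work for all $m$.

The second is $c=0$, $m\ge3$ and $\nu=0$. Here one would have to take further curvature terms of the interface equation into account.

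\appendix
\section{Fronts of every order}\label{app}

\begin{proposition}
For each $m\ge2$ there are systems with $m$ components and a front of order $m$ satisfying Hypotheses \ref{h1}--\ref{h3}. One can arrange $c\ne0$, or alternatively $c=0$ and $\nu\ne0$.
\end{proposition}

\begin{proof}
Write $u=(u^0,\dots,u^{m-1})$ and $\mathbf 1=(1,\dots,1)$. For small $\eps>0$ let $D=\operatorname{diag}(1,\eps^{-1},\dots,\eps^{-1})$ and
\begin{gather*}
f^i(u)=(2D_{ii}u^i-c)\big(1-(u^i)^2\big)+(Bu)^i,\\
(Bu)^0=\sum_{j=1}^{m-1}a_j(u^j-u^0),\qquad(Bu)^j=\frac j\eps(u^0-u^j)\quad(j\ge1).
\end{gather*}
For all $a_j$ and $c$, the profile $\phi=\varphi\mathbf 1$ with $\varphi=\tanh$ is a front of speed $c$.

\emph{Step 1: Standing fronts.} For $c=0$ we have $L_k=D(H-k^2)+B$. The scalar operator $H=\partial_z^2+2-6\varphi^2$ has the simple eigenvalue $0$, and the rest of its spectrum lies in $(-\infty,-3]$. The spectrum of $L_k$ is the union of the spectra of the matrices $B-sD$, with $s$ in the spectrum of $k^2-H$. Define the $a_j$ by the partial fraction expansion
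\[
g(x):=\frac{x^m}{(x+1)\cdots(x+m-1)}=x+\sum_{j=1}^{m-1}\frac{a_jx}{x+j}.
\]
With $x=s+\eps\lambda$, the characteristic equation of $B-sD$ becomes, for $\Real x>-1$,
\begin{equation}\label{eq:char}
(1-\eps)\lambda+g(x)=0.
\end{equation}
At $s=0$ the root $\lambda=0$ is simple. It continues as $\lambda=-\alpha s^m+O(s^{m+1})$ with $\alpha^{-1}=(1-\eps)(m-1)!$.

Suppose that \eqref{eq:char} holds with $s\ge0$, $\Real\lambda\ge0$ and $(s,\lambda)\ne(0,0)$. Then $x\ne0$, $\Real x\ge0$ and $|g(x)|\le|x|$. Hence $|\Imag x|\le\eps|x|/(1-\eps)$. For small $\eps$ it follows that $|\arg g(x)|\le m|\arg x|<\pi/2$, which contradicts \eqref{eq:char}. So the hypotheses hold, and the order is $m$.

Adding $\vartheta(u^1-u^0)^2\mathbf 1$ to $f$ changes neither $\phi$ nor $L_k$. We have $\psi_1=\varphi'w$ with $Bw=D\mathbf 1$, so $w^0-w^1=1$. Also $e^*$ is a constant vector times $\varphi'$. Thus $\nu$ changes by $\vartheta\int(\varphi')^3/\int(\varphi')^2$, and we can arrange $\nu\ne0$.

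\emph{Step 2: Moving fronts.} The coefficients of $k^2,\dots,k^{2m-2}$ in $\lambda(k)$ depend analytically on $(a,c)$. At the parameters of Step 1, their derivative with respect to $a$ is invertible. Indeed, by \eqref{eq:char} a vector $\dot a$ in its kernel satisfies $\sum_j\dot a_j/(s+j)=O(s^{m-1})$. The numerator of this rational function has degree at most $m-2$, so $\dot a=0$.

For small $c$, the implicit function theorem gives $a(c)$ for which these coefficients vanish. Then \eqref{eq:order} holds uniformly in $c$, with $\alpha$ bounded away from zero. This yields Hypothesis \ref{h3} for small $k\neq0$. For large $k$ it holds by the high-frequency bound in the proof of Proposition \ref{prop:lin}. The remaining $k$ form a compact set. There, and in Hypothesis \ref{h2}, the spectral conditions persist because the perturbation is small and relatively bounded.
\end{proof}

\end{document}
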